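# Unconditional Separation of Shallow and Deep Boltzmann Machines for Quantum Many-body States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep Boltzmann machines (DBMs) efficiently represent the outputs of polynomial-size quantum circuits. Gao and Duan (arXiv:1701.05039) showed that restricted Boltzmann machines (RBMs) cannot do so unless the polynomial hierarchy collapses. To exclude approximate representation they needed a further average-case conjecture. Here we remove both assumptions, for RBMs with arbitrary complex weights and connectivity. The hard state is an $n$-qubit cluster chain after one layer of single-qubit gates, which a DBM represents exactly with fewer than $2n$ hidden neurons. An RBM with $O(n^4)$ hidden neurons reaches fidelity $\cos^2(\pi/8)\approx0.854$. Every fixed higher fidelity requires $2^{\Omega(\sqrt n)}$ hidden neurons, which is optimal up to a logarithmic factor in the exponent. Exact representation requires $2^{\Omega(n)}$. For logarithmically many chains, the fidelity of every polynomial-size RBM tends to zero.

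---

A variational method can be no more accurate than the best state in its family. For neural network states [1], it is therefore important to know which wave functions a small network can approximate. Gao and Duan [2] proved that DBMs efficiently represent circuit outputs, tensor network states, and ground states with polynomial gaps. Their limitation on RBMs is conditional, because it rests on the presumed hardness of computing amplitudes. That argument cannot apply to states whose amplitudes are easy to compute, such as matrix product states.

The unconditional results we know of restrict the network. Martens *et al.* [3] proved a lower bound for real RBMs with bounded weights, under a pointwise notion of approximation. Reinhart and De les Coves [4] extended it to higher-order models, again with conditions on the weights. The RBM bound of Paul *et al.* [5] assumes bounded connectivity. Rotated cluster chains have been studied as difficult targets through their conditional correlations and by numerics [6]. Separately, a geometric method due to OpenAI [7] has recently given strong rigidity bounds for the Walsh–Hadamard matrix [8,9]. Reference [8] requires exact agreement on most entries, and Ref. [9] requires a bound on the size of the entries. An RBM with unrestricted weights supplies neither.

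In this paper we prove a lower bound with no complexity conjecture and no restriction on the weights. We show that the log-amplitude of any RBM is close to a low-rank matrix on most entries. We then extend the argument of Wunderlich [9] to ratios of low-rank matrices with entries of any size. We take one result from Refs. [7,9] without proof, and state it in full in the Supplementary Information.

**Neural network quantum states.** Summing over the $M\ge1$ hidden neurons of an RBM gives, up to normalization,

$$\Psi(\mathbf v)=e^{\mathbf a\cdot\mathbf v}\prod_{j=1}^M\left(1+e^{b_j+\mathbf W_j\cdot\mathbf v}\right),\qquad \mathbf v\in\{0,1\}^n, \tag{1}$$

with arbitrary complex parameters. Fixing some visible neurons leaves an RBM with the same $M$. For a normalized target $\psi$, let $F_M$ be the supremum of $|\langle\psi|\Psi\rangle|^2/\langle\Psi|\Psi\rangle$ over these RBMs. Throughout, $\log$ is to base two, $\mathbb E$ is a uniform average, and $C,c$ are positive absolute constants that may change between occurrences.

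Take a cluster chain of $4k+1$ qubits. Apply $T=\mathrm{diag}(1,e^{i\pi/4})$ to the odd sites and then a Hadamard gate to every site. The result is

$$\psi_k(\mathbf v)=2^{-(4k+1)}\sum_{\mathbf u}(-1)^{\mathbf u\cdot\mathbf v+\sum_iu_iu_{i+1}}\;e^{\frac{i\pi}4\sum_{i\text{ odd}}u_i}. \tag{2}$$

Our target is $\psi_k^{\otimes J}$, on $n=J(4k+1)$ qubits. It is the output of a constant-depth circuit and a matrix product state of bond dimension two. It is also the unique ground state, with gap one, of a sum of commuting 3-local projectors, obtained by rotating the cluster stabilizers. It thus belongs to all three classes in Theorem 1 of Ref. [2].

The modulus of $\psi_k$ takes two values:

$$G(\mathbf v):=2^{(4k+1)/2}|\psi_k(\mathbf v)|=\cos\tfrac\pi8+\kappa(\mathbf v)\sin\tfrac\pi8, \tag{3}$$

where $\kappa=\pm1$ and $\mathbb E\kappa=0$. Fix the odd sites. The bits at sites $2,6,10,\dots$ can be relabeled as $x\in\{0,1\}^k$, and those at sites $4,8,\dots$ as $y\in\{0,1\}^k$, so that

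$$\kappa=\rho(x)\rho'(y)H_k(x,y),\qquad H_k(x,y)=(-1)^{x\cdot y}, \tag{4}$$

with signs $\rho,\rho'$. Both formulas are derived in the Supplementary Information.

**Power and limitation of RBMs.** An RBM with $O(k^4)$ hidden neurons reproduces the phase of $\psi_k$ exactly, with constant modulus. By Eq. (3), its fidelity is $\cos^2(\pi/8)$. To do better, the modulus of the RBM must correlate with $\kappa$.

Two facts prevent this. First, $\ln|\Psi(x,y)|$ is close on most entries to a matrix $L$ of rank $\mathrm{poly}(M)$, whatever the weights (see Methods). The modulus is then close on average to a bounded rational function of $L$. Second, real matrices $A,D$ of rank at most $r$, with $D>0$ and $|A|\le D$ entrywise, satisfy

$$\left|\mathbb E_{x,y}\,H_k(x,y)\frac{A(x,y)}{D(x,y)}\right|^2\le C\,\frac{\log 2r}{\sqrt k}. \tag{5}$$

The size of the entries does not appear in this bound. These facts give our main result.

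**Theorem 1.** *For the target $\psi_k^{\otimes J}$ and all $k,J,M\ge1$,*

$$\sqrt{F_M}\le\cos^J\frac\pi8+C\left(\frac{\log 2M}{\sqrt k}\right)^{1/5}.$$

*Conversely, $\sqrt{F_M}\ge\cos^J(\pi/8)$ whenever $M\ge CJk^4$.*

For one chain, the best fidelity therefore stays at $\cos^2(\pi/8)+o(1)$ from $M=Cn^4$ up to $M=2^{o(\sqrt n)}$. For $J=\lceil\log k\rceil$ chains, every polynomial-size RBM has fidelity at most $n^{-1/5+o(1)}$.

For one chain we can also determine the cost of higher accuracy.

**Theorem 2.** *Let $M_\epsilon$ be the least $M$ with $F_M\ge1-\epsilon$ for the target $\psi_k$. For all sufficiently large $k$ and $2^{-k}\le\epsilon\le1/10$,*

$$c\sqrt{k\log(1/\epsilon)}\le\log M_\epsilon\le C\sqrt{k\log(1/\epsilon)}\,\log k .$$

*In particular, exact representation needs $2^{\Omega(n)}$ hidden neurons, even as a limit of RBMs with diverging weights.*

Before the Hadamard layer, the state is a graph state with local phases and has an RBM with $n-1$ hidden neurons [2]. One layer of single-qubit gates thus raises the cost from linear to exponential.

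**Representational power of DBMs.** Read the variables $u_i$ in Eq. (2) as a first hidden layer. The Hadamard gadget of Ref. [2] supplies each coupling between neighbors through one neuron $h$ in a second layer:

$$\sum_{h=0,1}(-i)^{u+u'+h}(-1)^{h(u+u')}=(1-i)(-1)^{uu'} .$$

Combining this with Theorem 1 gives the separation.

**Theorem 3.** *The state $\psi_k^{\otimes\lceil\log k\rceil}$ is represented exactly by a DBM with fewer than $2n$ hidden neurons, each with at most three edges. Every RBM with $2^{o(\sqrt{n/\log n})}$ hidden neurons has fidelity $o(1)$ with it.*

**Discussion.** The advantage of a second hidden layer needs neither a complexity assumption nor large entanglement. It already appears in a gapped chain of bond dimension two, and no choice of weights removes it.

The results are asymptotic. The constants in our proof are enormous, so Theorem 1 gives no useful bound at sizes that can be simulated. The imported result comes from recent preprints; the last subsection below gives an exponential bound for exact representation that does not use it. We do not know whether the logarithmic factor in Theorem 2 is necessary, or whether the fidelity for many chains is superpolynomially small.

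## Methods

Here we show that the log-amplitude of an RBM has low rank on most entries. The idea of replacing a point by a nearby representative in a logarithmic kernel comes from the fast multipole method [11].

**Lemma 1.** *Let $\Psi$ be an RBM without zeros whose visible neurons are divided into $x,y\in\{0,1\}^k$. For $0<\eta,\delta\le1/2$, there is a real matrix $L$ of rank $O(M^{11}\eta^{-8}\delta^{-2})$ such that $\big|L-\ln|\Psi|\big|\le\eta$ on all but a fraction $\delta$ of the pairs $(x,y)$.*

*Proof.* Each hidden factor can be written as

$$1+e^{\alpha(x)+\beta(y)}=e^{\beta(y)}\big(a(x)-b(y)\big),\qquad a=e^{\alpha},\quad b=-e^{-\beta}. \tag{6}$$

So $\ln|\Psi|$ is a matrix of rank at most two plus $M$ terms $\ln|a(x)-b(y)|$. Put $\zeta=\eta/2M$. We approximate each term within $2\zeta$ on all but a fraction $\delta/M$ of the pairs.

Let $\nu$ be the distribution of a random member of the list of all $2^{k+1}$ values $a(x),b(y)$. Draw a net of $s$ independent points from $\nu$. Call two distinct points $z,z'$ *unresolved* if every net point is farther than $\zeta|z-z'|$ from both.

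To bound the probability of this event, draw $s+2$ independent points. Test each pair $(z_i,z_j)$ using the other $s$ points as the net. Fix $i$, and let $R$ be the largest distance from $z_i$ to an unresolved partner. Every unresolved partner is then farther than $\zeta R$ from $z_i$. Hence any two of them are farther than $\zeta^2R$ from each other. Comparing the areas of disks shows that there are at most $(1+2\zeta^{-2})^2\le9\zeta^{-4}$ such partners.

By exchangeability, an independent pair from $\nu$ is unresolved with probability at most $9\zeta^{-4}/s$. The law of $(a(x),b(y))$ is at most $4\,\nu\times\nu$. Some net therefore leaves at most a fraction $36\zeta^{-4}/s$ of the pairs $(x,y)$ unresolved. Fix this net, and let $a^*(x),b^*(y)$ be the nearest net points.

Sort the rows and columns together by the distance of their value from the net. Cut the sorted list into at most $s$ consecutive groups of size at most $\lceil2^{k+1}/s\rceil$. At most a fraction $2/s$ of the pairs lie within one group. Define an entry to be $\ln|a^*(x)-b(y)|$ if the group of $x$ comes first, and $\ln|a(x)-b^*(y)|$ if the group of $y$ comes first. Set it to zero if the groups coincide or the logarithm is undefined.

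For a resolved pair in different groups, the replaced point moves by at most $\zeta|a(x)-b(y)|$. The error is then at most $-\ln(1-\zeta)\le2\zeta$. The entries of the first kind form a matrix whose row depends only on $a^*(x)$ and the group of $x$, so its rank is at most $s^2$. The same holds for the second kind, using columns. Take $s=\lceil38\zeta^{-4}M/\delta\rceil$ and sum over the hidden neurons. ∎

## Supplementary Information

We give (i) the wave function of the chain; (ii) the RBM constructions; (iii) two rank bounds and the proof of Eq. (5); (iv) the lower bounds in Theorems 1 and 2; and (v) an elementary bound for exact representation.

### Wave function of the chain

Consider the same circuit on any odd number $2m+1$ of qubits. Define

$$\tau_0=0,\qquad\tau_j=v_2\oplus v_4\oplus\dots\oplus v_{2j},\qquad S=\sum_{j=0}^m(-1)^{\tau_j},\qquad\omega=\bigoplus_{i\text{ odd}}v_i .$$

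Summing over the even-site variables in Eq. (2) forces $u_{2j+1}=u_1\oplus\tau_j$. Up to a global phase, the remaining sum over $u_1$ gives

$$\psi=2^{-m-1}(-1)^{\sum_j\tau_jv_{2j+1}}\left[e^{-i\pi S/8}+(-1)^\omega e^{i\pi S/8}\right], \tag{7}$$

$$|\psi|^2=2^{-(2m+1)}\left[1+(-1)^\omega\cos(\pi S/4)\right]. \tag{8}$$

For $m=2k$, the integer $S$ is odd, so $\kappa=\sqrt2(-1)^\omega\cos(\pi S/4)$ is a sign. Its mean is zero because $\omega$ is independent of $S$. Taking the square root of Eq. (8) gives Eq. (3).

Put $x_i=v_2\oplus v_6\oplus\dots\oplus v_{4i-2}$, $y_i=v_{4i}$, and $y_i'=y_1\oplus\dots\oplus y_i$, with $y'_0=0$. Then $\tau_{2i-1}=x_i\oplus y'_{i-1}$ and $\tau_{2i}=x_i\oplus y'_i$. Using $a\oplus b=a+b-2ab$, and writing $|\cdot|$ for Hamming weight, we get

$$|\tau|:=\tau_1+\dots+\tau_{2k}\equiv2\big(x\cdot y+|x|+|y'|\big)-y_k'\pmod4. \tag{9}$$

Since $S=2k+1-2|\tau|$,

$$\cos\frac{\pi S}4=(-1)^{x\cdot y+|x|+|y'|}\cos\left(\frac{\pi(2k+1)}4+\frac{\pi y_k'}2\right).$$

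The last factor is $\pm1/\sqrt2$ and depends only on $y$. This proves Eq. (4).

### RBM constructions

For a character $\chi(\mathbf v)=(-1)^{\sum_{i\in I}v_i}$, a factor $e^{\beta\chi}$ costs at most one hidden neuron. It is proportional to $1+\chi\tanh\beta$, which has the form of a factor in Eq. (1). In the exceptional cases $\sinh\beta=0$ and $\cosh\beta=0$, it is a constant or a visible bias.

*The phase.* The bracket in Eq. (7) has phase $\pm(-i)^\omega$. The sign depends on $\omega$ and $|\tau|\bmod8$, and flips when $|\tau|$ increases by four. By Lucas's theorem, the three lowest binary digits of $|\tau|$ are the elementary symmetric polynomials $e_1,e_2,e_4$ of the $\tau_j$, modulo two. The sign is therefore $(-1)^{e_4+Q(\omega,e_1,e_2)}$ for a multilinear polynomial $Q$.

The whole phase is thus the exponential of a polynomial of degree at most four in $O(k)$ parities of $\mathbf v$. This polynomial expands into $O(k^4)$ characters. Using one such RBM per chain gives overlap $(\mathbb EG)^J=\cos^J(\pi/8)$, which is the converse in Theorem 1.

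*The modulus.* We interpolate on a central window, as in Ref. [10]. Write $\ln G=\gamma_0+\gamma_1\kappa$, where $\gamma_1=\frac12\ln(1+\sqrt2)>0.4$. For a positive integer $R$, let $\mathcal S$ be the set of odd integers in $[-R,R]$. Let $p$ be a polynomial of degree at most $R$ that equals $\sqrt2\cos(\pi s/4)$ on $\mathcal S$. Multiply the phase RBM by

$$\exp\Big[\gamma_1(-1)^\omega p(S)-\lambda\prod_{s\in\mathcal S}(S-s)^2\Big].$$

The exponent contains at most $2(2k+1)^{2R+2}$ characters. As $\lambda\to\infty$, the state tends to the projection of $\psi_k$ onto $|S|\le R$.

By Eq. (8), the $\tau_1,\dots,\tau_{2k}$ are independent fair bits under $|\psi_k|^2$. Hoeffding's inequality bounds the limiting infidelity by $2e^{-R^2/4k}$. Choosing $R=\lceil2\sqrt{k\ln(2/\epsilon)}\rceil$ proves the upper bound in Theorem 2.

### Rank bounds for the Walsh–Hadamard matrix

#### The imported result

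A *placed tensor* has a finite-dimensional complex vector space at each of finitely many points of the plane. A *wire* with $d$ labels is the tensor $\sum_{i=1}^de_i\otimes e_i$ placed at two points. An operator on two registers is *placed on a rectangle* by putting its inputs at the upper corners and its outputs at the corresponding lower corners. Conditions such as $X\in2^{-B}\mathbb Z$ are meant entrywise.

**Fact** (OpenAI [7], in the form given in Ref. [9], Section 3 and Lemma 3.1). *There is a function $\mathcal P$ on placed tensors, with $\mathcal P(0)=-\infty$, that has the following properties.*

1. *A wire with $d$ labels has value $\log d$ times its length. The value is subadditive under tensor products.*
2. *Linear maps at individual points, including contraction of two legs at one point, do not increase the value. Nonzero scalars and trivial factors do not change it.*
3. *For $a$ tensors of the same format, on points whose convex hull has semiperimeter $p>0$, one has $\mathcal P(\sum_iT_i)\le\max_i\mathcal P(T_i)+p\log a$.*
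4. *Place the swap $Y_\ell$ of two $\ell$-bit registers on a rectangle of height $3$ and width $0<w\le1$. Suppose $Y_\ell=X+E+E'$, with $X\in2^{-6\ell}\mathbb Z$, $E'\in2^{6\ell}\mathbb Z$, and $\|E\|_F\le\|Y_\ell\|_F/64$ in Frobenius norm. Then $\mathcal P(X)\ge2\ell\sqrt{9+w^2}-32$.*

For a $2^\ell\times2^\ell$ matrix $Z$, let $\hat Z$ be the diagonal operator $|x,y\rangle\mapsto Z(x,y)|x,y\rangle$. Place it on a rectangle of height $1$ and width $w\le1$. Define its *cost* $\Gamma(Z)$ as the supremum of $\mathcal P(\hat Z)$ over translations of the rectangle. By property 3, summing $a$ matrices adds at most $2\log a$ to the largest cost.

The next two lemmas follow Ref. [9]. The new point is a padding step, which makes the bit length $B$ arbitrary.

**Lemma 2.** *Let $B\ge\ell$ be any integer. Suppose $W,Z\in2^{-B}\mathbb Z$, $W-Z\in2^{11B}\mathbb Z$, and $|W-H_\ell|\le1/200$ entrywise. Then*

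$$\Gamma(Z)\ge2\ell+\ell w^2/10-11 .$$

*Proof.* Let $U_1(Z)=U_3(Z)$ be $\hat Z$ conjugated by $2^{-\ell/2}H_\ell$ on the second register. Let $U_2(Z)$ be the same conjugation on the first register. Put $X(Z)=U_3U_2U_1$. Stacking three rectangles and contracting gives $\mathcal P(X(Z))\le3\Gamma(Z)$.

For $Z=H_\ell$ the three factors are alternating bitwise CNOTs, so $X(H_\ell)=Y_\ell$. Hence $E=Y_\ell-X(W)$ has operator norm at most $1.005^3-1<1/64$. It follows that $\|E\|_F\le\|Y_\ell\|_F/64$.

Each $U_i(W)$ and $U_i(Z)$ lies in $2^{-2B}\mathbb Z$, and their difference lies in $2^{10B}\mathbb Z$. Thus $X(Z)\in2^{-6B}\mathbb Z$, and telescoping gives $E'=X(W)-X(Z)\in2^{6B}\mathbb Z$.

Now tensor the identity $Y_\ell=X(Z)+E+E'$ with $Y_{B-\ell}$. The left side becomes $Y_B$, while the lattice conditions and the relative Frobenius error are unchanged. So property 4 applies with $B$ in place of $\ell$. The added swap consists of two diagonal wires, of total value at most $2(B-\ell)\sqrt{9+w^2}$. Subtracting this value gives

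$$3\Gamma(Z)\ge2\ell\sqrt{9+w^2}-32\ge6\ell+0.32\,\ell w^2-32.\qquad∎$$

**Lemma 3.** *(a) If $f(x,y)$ depends on only $j$ bits of $x$ and $j$ bits of $y$, the entrywise product $fV$ satisfies*
$$\Gamma(fV)\le2\ell+jw^2+w\log\operatorname{rank}V.$$
*(b) If $Z$ is supported on at most a fraction $2^{-\Delta}$ of the entries, then*
$$\Gamma(Z)\le2\ell+2\ell w^2-\Delta/2.$$

*Proof.* (a) Send the $j$ relevant bits of each register to the center of the rectangle, insert $f$ there, and send them on to their own output. Send the other bits straight down. A wire along the top edge carries the index $\alpha$ of a decomposition $V=\sum_\alpha p_\alpha(x)q_\alpha(y)$, whose factors are inserted at the upper corners. The total is at most $2(\ell-j)+2j\sqrt{1+w^2}+w\log\operatorname{rank}V$.

(b) Use a centered vertical wire of length $1/2$, labeled by the support of $Z$. Each end decodes $(x,y)$ and sends $x$ and $y$ to the adjacent corners. One end inserts the coefficient. The total is at most $(2\ell-\Delta)/2+\ell\sqrt{1+4w^2}$. ∎

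#### One low-rank matrix

**Proposition 1.** *Let $1040\le\Delta\le4k$. Suppose a real matrix $L$ of rank $r$ satisfies $|L-H_k|<1/200$ on all but a fraction $2^{-\Delta}$ of the entries. Then $\log r\ge\sqrt{k\Delta}/40$.*

*Proof.* Perturb a rank factorization so that $L$ has dyadic entries. Let $W$ equal $L$ on the good entries and $H_k$ elsewhere. Choose $w^2=\Delta/4k$. Applying Lemma 3 to $L$ and to $W-L$ gives $\Gamma(W)\le2k+w\log r+2$. Lemma 2, with $Z=W$ and $B$ large, gives $\Gamma(W)\ge2k+\Delta/40-11$. Hence $w\log r\ge\Delta/80$. ∎

#### A ratio of low-rank matrices

We use the signed translates of Ref. [10],

$$(\mathcal T_{u,v}W)(x,y)=(-1)^{u\cdot y+v\cdot x+u\cdot v}\,W(x\oplus u,y\oplus v).$$

They preserve rank and cost. For uniform $u,v$, each entry of the entrywise product $H\cdot\mathcal T_{u,v}W$ is a uniformly chosen entry of $H\cdot W$.

The tensor power, multiplicity cutoff and truncated reciprocal below come from Ref. [9]. Lemma 2 lets us choose the modulus after the matrices, so their entries need no bound. We also exclude erroneous entries through the cutoff.

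**Proposition 2.** *Let $K=2^{65536}$ and $k\ge400$. Let $A,D$ be real matrices of rank at most $r$, where $D$ has no zero entry. Suppose $|A/D-H_k|<1/4$ on all but a fraction $1/K$ of the entries. Then $\log2r\ge\sqrt k/(60K)$.*

*Proof.* Perturb rank factorizations to rational ones and rescale, so that $A,D$ are integer matrices. Regard the pairs $(x,y)$ as letters of an alphabet $\mathcal A$. Call a letter *good* if the assumed inequality holds there.

Choose an integer $b\ge k$ so large that $2^b>\max|D|$ and

$$\xi=\frac{2^bA}{1+2^bD}\quad\text{satisfies}\quad\tfrac12\le H_k\xi\le\tfrac32$$

on good letters. Let $t$ be a large multiple of $|\mathcal A|$, and set

$$\ell=kt,\qquad w=20/\sqrt k,\qquad B=3bKt,\qquad d=36Kt .$$

Entries of a $2^\ell\times2^\ell$ matrix are indexed by words $z\in\mathcal A^t$, and $H_\ell(z)=\prod_iH_k(z_i)$.

*Clearing denominators.* Give each good letter the cap $h=Kt/|\mathcal A|$, and every other letter the cap zero. Let $f(z)=1$ if no letter occurs more often than its cap, and $f(z)=0$ otherwise. Define

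$$D_*=\prod_{a\text{ good}}|1+2^bD(a)|^h\le2^{2bKt},\qquad\sigma=2^{-\lfloor\log D_*\rfloor},\qquad W=\sigma D_*f\prod_i\xi(z_i).$$

When $f=1$, the product of the denominators divides $D_*$. Hence $W\in\sigma\mathbb Z$. Since $1\le\sigma D_*<2$, we also have $0\le H_\ell W\le2(3/2)^t$, and $H_\ell W\ge2^{-t}$ when $f=1$.

Conditioned on all letters being good, each has expected count at most $2t/|\mathcal A|<h$. The law of large numbers gives $\Pr[f=1]\ge(1-1/K)^t/2$ for large $t$. Therefore $\mu:=\mathbb E[H_\ell W]\ge4^{-t}$.

*A congruent matrix.* Put

$$\Sigma=\sum_{j_1+\dots+j_t<d}\ \prod_i\big(-2^bD(z_i)\big)^{j_i},\qquad V=\Sigma\prod_i2^bA(z_i),\qquad Z=\sigma D_*fV,$$

where the $j_i$ are nonnegative integers. The sum $\Sigma$ truncates the power series of the reciprocal in the variable $2^b$. Thus $\Sigma\prod_i(1+2^bD(z_i))\equiv1\pmod{2^{bd}}$, and so

$$Z\in\sigma\mathbb Z,\qquad W-Z\in\sigma2^{bd}\mathbb Z. \tag{10}$$

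The matrix $V$ is a sum of at most $2^{d+t}$ terms, each of rank at most $r^{d+t}$. Hence $\operatorname{rank}V\le(2r)^{d+t}$.

*The cost of $Z$.* Apply the same caps to subwords $z_I$, and define

$$f_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}f(z_{I'}).$$

Then $f=\sum_If_I$, and $f_I$ depends only on $z_I$. Suppose a position $i\in I$ carries a letter that stays within its cap in $z$. Adding or removing $i$ does not change $f(z_{I'})$, so $f_I=0$. Consequently $f$ equals $f_0:=\sum_{|I|\le t/40}f_I$ unless more than $t/40$ positions carry letters that exceed their caps.

In any word, at most $2|\mathcal A|/K$ letters exceed their caps. A union bound over sets of letters and sets of positions gives

$$\Pr[f\ne f_0]\le2^{|\mathcal A|}\,2^t\,(2/K)^{t/40}\le2^{-1600t}.$$

Since $\ell w^2=400t$, Lemma 3 yields

$$\Gamma(f_IV)\le2\ell+10t+w(d+t)\log2r\quad(|I|\le t/40),\qquad\Gamma\big((f-f_0)V\big)\le2\ell .$$

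Summing at most $2^t+1$ terms gives

$$\Gamma(Z)\le2\ell+14t+w(d+t)\log2r. \tag{11}$$

*Averaging.* Draw $q=2^{6t}$ independent translates, and put $\alpha=2^{-t}\lceil2^t/\mu\rceil$. Define

$$\bar W=\frac\alpha q\sum_{i=1}^q\mathcal T_iW,\qquad\bar Z=\frac\alpha q\sum_{i=1}^q\mathcal T_iZ .$$

Each entry of $H_\ell\cdot\mathcal T_iW/\mu$ has mean one and lies in $[0,2\cdot6^t]$. Also $\alpha\mu\to1$ as $t\to\infty$. Hoeffding's inequality and a union bound over the $4^{kt}$ entries show that, for large $t$, some choice has $|\bar W-H_\ell|\le1/200$ everywhere.

Since $\alpha/q\in2^{-7t}\mathbb Z$, Eq. (10) gives $\bar W,\bar Z\in2^{-B}\mathbb Z$ and $\bar W-\bar Z\in2^{bd-B}\mathbb Z=2^{11B}\mathbb Z$. Averaging adds at most $12t$ to the cost in Eq. (11). Lemma 2 now gives

$$2\ell+40t-11\le\Gamma(\bar Z)\le2\ell+26t+w(36K+1)\,t\log2r .$$

Divide by $t$ and let $t\to\infty$. This gives $\log2r\ge14\sqrt k/\big(20(36K+1)\big)\ge\sqrt k/(60K)$. ∎

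*Proof of Eq. (5).* We may assume $k\ge400$ and $\mu:=\mathbb E[H_kA/D]\ne0$. Average $q=\lceil16K/\mu^2\rceil$ independent translates of $A/D$, and divide by $\mu$. By Chebyshev's inequality, some choice differs from $H_k$ by less than $1/4$ on all but a fraction $1/K$ of the entries.

Over a common denominator, this matrix is a ratio of matrices of rank at most $qr^q\le(2r)^q$. Proposition 2 gives $2q\log2r\ge\sqrt k/(60K)$. Since $q\le17K/\mu^2$, Eq. (5) follows. ∎

### Proof of the lower bounds in Theorems 1 and 2

Put $\theta=\log(2M)/\sqrt k$.

**Lemma 4.** *For every RBM on one chain, $g=|\Psi|$ satisfies $|\mathbb E[g\kappa]|\le C\theta^{1/5}(\mathbb Eg^2)^{1/2}$.*

*Proof.* We may assume $\Lambda:=\theta^{-1/5}\ge2$, since otherwise the claim follows from Cauchy–Schwarz. By continuity in the weights, we may assume that $\Psi$ has no zeros. It suffices to prove the inequality with the odd sites fixed, because averaging and Cauchy–Schwarz then give the full statement. Normalize $\mathbb E_{x,y}g^2=1$.

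Let $d=2\lceil\log\Lambda\rceil$ and $E_d(u)=\sum_{j\le d}u^j/j!$. Since $d$ is even, $E_d>0$ on the real line. For $u\ge0$ we have the bound [12]

$$0\le1/E_d(u)-e^{-u}\le2^{-d}.$$

Indeed, for $j>d$, the coefficient of $u^j$ in $e^uE_d(u)$ is at least $2^d/j!$. Define

$$\varphi(z)=\frac{\Lambda}{1+E_d(\ln\Lambda-z)}\in(0,\Lambda).$$

For every real $z$,

$$|\varphi(z)-e^z|\le(e^{2z}+1)/\Lambda. \tag{12}$$

To see this when $e^z\le\Lambda$, note that $\varphi(z)$ is within $\Lambda2^{-d}\le1/\Lambda$ of $\Lambda e^z/(\Lambda+e^z)$, which is within $e^{2z}/\Lambda$ of $e^z$. When $e^z>\Lambda$, the error is at most $e^z\le e^{2z}/\Lambda$.

Apply Lemma 1 with $\eta=1/\Lambda$ and $\delta=\Lambda^{-2}$. It gives $L\approx\ln g$ of rank $r=O(M^{11}\Lambda^{12})$. On good entries, Eq. (12) implies $|\varphi(L)-g|\le(2g+3g^2+1)/\Lambda$. The remaining entries contribute at most $\Lambda\delta+\sqrt\delta$ to the mean error. Hence $\mathbb E|\varphi(L)-g|\le8/\Lambda$.

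By Eq. (4), $\kappa\varphi(L)/\Lambda=H_kA/D$, where $A=\rho\rho'$ has rank one and $D=1+E_d(\ln\Lambda-L)>1$. An entrywise polynomial of degree $d$ in $L$ has rank at most $(r+1)^d$. The logarithm of this bound is $O(\log^2\Lambda\,\log2M)$. Equation (5) therefore gives

$$|\mathbb E[\kappa\varphi(L)]|\le C\Lambda\,\theta^{1/2}\log\Lambda=C\Lambda^{-3/2}\log\Lambda=O(1/\Lambda).\qquad∎$$

*Proof of Theorem 1.* Let $g=|\Psi|$ on all $J$ chains, with $\mathbb Eg^2=1$. Let $G_j,\kappa_j$ refer to chain $j$. The normalized overlap has modulus at most $\mathbb E[g\prod_jG_j]$. With $a_0=\cos(\pi/8)$ and $a_1=\sin(\pi/8)$, telescoping gives

$$\prod_{j=1}^JG_j=a_0^J+a_1\sum_{j=1}^Ja_0^{J-j}\,\kappa_j\prod_{i<j}G_i .$$

The first term contributes at most $a_0^J$, since $\mathbb Eg\le1$. For the $j$th summand, fix all other chains and apply Lemma 4. Cauchy–Schwarz and $\mathbb EG_i^2=1$ then give

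$$\Big|\mathbb E\Big[g\kappa_j\prod_{i<j}G_i\Big]\Big|\le C\theta^{1/5}.$$

The coefficients sum to at most $a_1/(1-a_0)<6$, which proves the bound. ∎

*Proof of Theorem 2.* Suppose $F_M\ge1-\epsilon$. Choose an RBM without zeros whose fidelity is at least $1-2\epsilon$, and normalize $\mathbb Eg^2=1$. Then $\mathbb E(g-G)^2\le4\epsilon$. Fix the odd sites so that this inequality still holds. Since $G>1/2$, Markov's inequality gives $|\ln g-\gamma_0-\gamma_1\kappa|\le10^{-4}$ on all but a fraction $O(\epsilon)$ of the pairs.

Apply Lemma 1 with $\eta=10^{-4}$ and $\delta=\epsilon$. Subtract $\gamma_0$ from the resulting matrix, divide by $\gamma_1$, and multiply by $\rho\rho'$. The new matrix has rank $O(M^{11}\epsilon^{-2})$ and is within $1/1000$ of $H_k$ on all but a fraction $O(\epsilon)$ of the entries. For $\epsilon$ below a small constant $\epsilon_0$, Proposition 1 gives

$$11\log M+2\log(1/\epsilon)+O(1)\ge c\sqrt{k\log(1/\epsilon)} .$$

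This proves the lower bound for $2^{-c_1k}\le\epsilon\le\epsilon_0$, with $c_1$ a sufficiently small constant. For smaller $\epsilon$, including zero, monotonicity gives $\log M_\epsilon=\Omega(k)$. For $\epsilon_0<\epsilon\le1/10$, the bound follows from Theorem 1 because $\cos^2(\pi/8)<0.9$. ∎

### An elementary bound for exact representation

On a chain of $4k+3$ qubits the same circuit produces vanishing amplitudes. We show, without the imported Fact, that an exact RBM for this state needs $M\ge2^{k/2-2}$.

Put $N=2^k$ and restrict to $x_k=y_k'=0$, which leaves $N/2$ rows and $N/2$ columns. Equation (9) gives

$$S\equiv2k+1+(-1)^{v_{4k+2}}-4\big(x\cdot y+|x|+|y'|\big)\pmod8 .$$

Choose $v_{4k+2}$ so that $S$ is divisible by four. By Eq. (8), the amplitude vanishes exactly where $(-1)^{|x|+|y'|}H_k(x,y)$ takes a value determined by $\omega$. Choose the odd sites so that at least $N^2/8$ amplitudes vanish.

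By Eq. (6), the zeros of one hidden factor form rectangles $X_i\times Y_i$ with disjoint row sets and disjoint column sets. On each rectangle the signed Hadamard matrix is constant. Its operator norm is $\sqrt N$, so

$$|X_i||Y_i|\le\sqrt{N|X_i||Y_i|}\le\sqrt N\,\frac{|X_i|+|Y_i|}2 .$$

Each hidden neuron thus accounts for at most $N^{3/2}/2$ zeros, and $M\ge\sqrt N/4$. ∎
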